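\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the Chi--He theorem on zero-sum Ramsey numbers of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $F$ whose number of edges is a multiple of $q$, let $R(F,\Z_q)$ be the smallest $n$ for which every $\Z_q$-labeling of the edges of $K_n$ admits a copy of $F$ with label sum zero.
Chi and He determined $R(K_{s,3k},\Z_3)$ for all $s\ge2$ and $k\ge1$.

We give a short, self-contained proof of their theorem.
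The main step is that, in a counterexample to $R(K_{2,3k},\Z_3)\le 3k+3$, a simple change of labels gives the same value to all edges between vertices of different weighted degrees.
This replaces the long case analysis of the original proof.
Their theorem that $R(K_{s,qk},\Z_q)=s+qk$ for $s\ge S(q)$ is also proved along the way.
\end{abstract}

\section{Introduction}

Zero-sum Ramsey theory goes back to Bialostocki and Dierker~\cite{BD}, and its early development is surveyed by Caro~\cite{CaroSurvey}.
Let $q\ge2$, and let $G$ be a graph with $q\mid e(G)$.
A copy of $G$ in a complete graph with edge-labeling $w\colon E(K_n)\to\Z_q$ is \emph{zero-sum} if its labels add up to $0$.
The \emph{zero-sum Ramsey number} $R(G,\Z_q)$ is the smallest $n$ for which every such labeling has a zero-sum copy of $G$.
Ramsey's theorem shows that it exists.

Over $\Z_3$, the values for complete graphs are now all known.
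Chung and Graham~\cite{CG} showed that $R(K_3,\Z_3)=11$, and Harborth and Piepmeyer~\cite{HP} that $R(K_6,\Z_3)=10$.
Caro~\cite{Caro1997} obtained $R(K_n,\Z_3)=n+4$ for all $n\ge6$ divisible by $3$, and Chi, He and Ma~\cite{CHM} settled the last open family.
For arbitrary graphs on $n\ge6$ vertices, Chi and He~\cite{CH2} proved the upper bound $n+5$.

This paper concerns two theorems of Chi and He~\cite{CH} on complete bipartite graphs.
Put
\[
g=\gcd(q,2),\qquad M(q)=R(K_q,\Z_{q/g}),\qquad S(q)=gM(q)-q-g+1,
\]
with the convention $R(K_2,\Z_1)=2$.

\begin{theorem}[Chi and He~\cite{CH}]\label{thm:general}
If $q\ge2$, $k\ge1$ and $s\ge S(q)$, then $R(K_{s,qk},\Z_q)=s+qk$.
\end{theorem}

When $q$ is a power of two, Wang and Wang~\cite{WW} have since found all pairs $(s,k)$ for which this equality holds.
For $q=3$ the full answer is the second theorem, whose proof takes up most of~\cite{CH}.

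\begin{theorem}[Chi and He~\cite{CH}]\label{thm:main}
Let $s\ge2$ and $k\ge1$. Then
\[
R(K_{s,3k},\Z_3)=
\begin{cases}
s+3k+1,&\text{if $s=2$, or if $k=1$ and $s\in\{3,4,5,7\}$},\\
s+3k,&\text{in all other cases.}
\end{cases}
\]
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{thm:main}, which differs from the original in three places.
The main one is the upper bound for $K_{2,3k}$.
In~\cite{CH}, the vertices are sorted into layers relative to a fixed vertex, and the possible degree patterns in three, two and one layers are excluded one by one.
We sort the vertices by weighted degree, and show by a single summation that all edges between different classes have the same reduced label.
The zero-sum copy can then be located directly.
Second, one inclusion--exclusion count handles all $s\ge4$ and $k\ge2$.
It replaces the second-moment identity, the study of zero-degree vertices and the transfer from $K_{4,6}$ to $K_{4,3k}$.
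Third, the four sporadic lower bounds all come from one labeling.

Several short ingredients are retained from~\cite{CH}, and are proved again here.
They are the insertion argument for Theorem~\ref{thm:general}, the lifting trick, the signed count~\eqref{eq:signed}, the labeling $w^*$, and the Hamilton cycle construction.
A variant of $w^*$ is used in~\cite{CHM} to make the weighted degrees equal.
The signed count is of Chevalley--Warning type; algebraic methods of this kind were applied to zero-sum Ramsey numbers in~\cite{AC,Caro1997}.
Lemma~\ref{lem:triangle} is the upper bound of Chung and Graham, which~\cite{CH} quotes, and Lemma~\ref{lem:six}(ii) is equivalent to the upper bound of Harborth and Piepmeyer.
The latter bound is used to insert six vertices at a time in~\cite[Section~4.1]{CH2}.
We include short proofs of both bounds, without claiming priority for them, so that Theorem~\ref{thm:main} depends on no outside result.

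Section~\ref{sec:defs} fixes notation and gives two preliminary lemmas.
Theorems~\ref{thm:general} and~\ref{thm:main} are proved in Sections~\ref{sec:general} and~\ref{sec:main}, the second by means of two base lemmas that are established in Section~\ref{sec:lemmas}.

\section{Definitions and lemmas}\label{sec:defs}

Let $w$ be a $\Z_q$-labeling of the complete graph on an $n$-set $V$.
Integers that occur in equations between labels are read modulo $q$.
We write $w(A,B)$ for the sum of the labels between disjoint sets $A$ and $B$, and $w[B]$ for the sum of the labels inside $B$.
The \emph{weighted degree} of $x$ is $d(x)=\sum_{y\ne x}w(xy)$, and the \emph{cut sum} of $B$ is
\begin{equation}\label{eq:cut}
\partial(B)=w(B,V\setminus B)=\sum_{x\in B}d(x)-2w[B].
\end{equation}
Clearly $R(K_{s,t},\Z_q)\ge s+t$.
Equality holds exactly when every labeling of $K_{s+t}$ has a $t$-set with cut sum zero.

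A \emph{quadratic function} on a set $X$ is a function of the form
\[
f(B)=\sum_{x\in B}b_x-2w[B]\qquad(B\subseteq X),
\]
where the $b_x\in\Z_q$ and the labeling $w$ are arbitrary.
By~\eqref{eq:cut}, $\partial$ is one.
If $f$ is quadratic on $X$ and $U\subseteq X$, then
\[
f_U(B)=f(U\cup B)-f(U)
\]
is quadratic on $X\setminus U$, with $b_x$ replaced by $b_x-2w(\{x\},U)$.

For the rest of this section let $q=3$.
Define $\Delta=\sum_{x\in V}d(x)$ and the \emph{reduced labels}
\[
w^*(xy)=w(xy)-d(x)-d(y).
\]
Summing at a vertex $x$ gives
\begin{equation}\label{eq:star-degree}
\sum_{y\ne x}w^*(xy)=d(x)-(n-1)d(x)-\bigl(\Delta-d(x)\bigr)=-n\,d(x)-\Delta .
\end{equation}
Summing over a three-set $T$, and using $-2=1$, gives
\begin{equation}\label{eq:star-triangle}
w^*[T]=w[T]-2\sum_{x\in T}d(x)=\partial(T).
\end{equation}

\begin{lemma}[Chung and Graham~\cite{CG}]\label{lem:triangle}
$R(K_3,\Z_3)\le11$.
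\end{lemma}

\begin{proof}
Suppose that a labeling of $K_{11}$ has no zero-sum triangle.
Then every triangle carries exactly two different labels.
Fix a vertex $v$, and let $N_a$ be the set of vertices joined to $v$ by an $a$-edge, that is, an edge with label $a$.
There is no $a$-edge inside $N_a$, and if $|N_a|\ge3$ then both other labels occur inside $N_a$.
For $\{a,b,c\}=\Z_3$ we claim:
\begin{itemize}
\item[$(*)$] If $|N_a|\ge3$ and the $b$-edges form a connected graph on $N_a$, then $N_c$ contains no $a$-edge.
\end{itemize}
Let $u\in N_c$.
The triangles through $uv$ show that every edge from $u$ to $N_a$ has label $a$ or $c$.
The two ends of a $b$-edge in $N_a$ therefore receive the same label from $u$, and by connectivity all of $N_a$ does.
This label is not $c$, because $N_a$ contains a $c$-edge.
So all edges between $N_c$ and $N_a$ have label $a$, and $(*)$ follows.

Now name the labels so that $|N_a|\ge|N_b|\ge|N_c|$; these sizes add up to $10$.
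Suppose that $|N_a|\ge5$.
Inside $N_a$ no vertex meets three edges with the same label, since their other ends would span a monochromatic triangle.
Hence $|N_a|=5$, and the $b$-edges and the $c$-edges each form a five-cycle on $N_a$.
By $(*)$, neither $N_b$ nor $N_c$ contains an $a$-edge.
Thus $|N_b|,|N_c|\le2$, a contradiction.

So $|N_a|=4$, $|N_b|\ge3$ and $|N_c|\ge2$.
A graph or its complement is connected, so by $(*)$ one of $N_b,N_c$ contains no $a$-edge.
It must be $N_c$, as $|N_b|\ge3$.
Exchanging $a$ and $b$ shows that $N_c$ contains no $b$-edge either.
This leaves no label for an edge inside $N_c$.
\end{proof}

The next statement is the case of~\cite[Lemma~2.2]{CH} that we need.

\begin{lemma}\label{lem:lift}
If $s\ge2$ and $k\ge1$, then $R(K_{s,3k},\Z_3)\le R(K_{2,3k},\Z_3)+s-2$.
\end{lemma}

\begin{proof}
Given a labeling $w$ on $R(K_{2,3k},\Z_3)+s-2$ vertices, set aside an $(s-2)$-set $Z$.
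On the other vertices put $h(x)=w(\{x\},Z)$ and $w'(xy)=w(xy)-h(x)-h(y)$.
There are disjoint sets $A,B$ outside $Z$ with $|A|=2$, $|B|=3k$ and
\[
0=w'(A,B)=w(A,B)-3k\sum_{x\in A}h(x)-2\sum_{y\in B}h(y)=w(A\cup Z,B).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We give the argument of~\cite[Section~3]{CH} in condensed form.
Theorem~\ref{thm:general} is the case $f=\partial$, $j=k$ of the following lemma.

\begin{lemma}\label{lem:insert}
Let $f$ be a $\Z_q$-valued quadratic function on $X$, and let $j\ge0$.
If $|X|\ge S(q)+jq$, then $f$ vanishes on some set of size $jq$.
\end{lemma}

\begin{proof}
For $j=0$ take the empty set.
Let $j=1$, so that $|X|>g(M(q)-1)$, and represent the coefficients of $f$ by integers.
Some $M(q)$ elements $x$ have the same residue $\varepsilon$ of $b_x$ modulo $g$.
For these write $b_x=\varepsilon+ga_x$, and put $\psi(xy)=a_x+a_y+(2/g)w(xy)$.
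By the definition of $M(q)$, they include a $q$-set $Q$ with $\psi[Q]\equiv0\pmod{q/g}$.
Hence, modulo $q$,
\[
0\equiv g\psi[Q]=(q-1)\sum_{x\in Q}(b_x-\varepsilon)+2w[Q]\equiv-f(Q).
\]
For $j\ge2$, induction gives a $(j-1)q$-set $U$ with $f(U)=0$.
Now apply the case $j=1$ to $f_U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on $q=3$.
Besides the results above, we need two base lemmas, which are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:two}
If $k\ge1$, then $R(K_{2,3k},\Z_3)\le3k+3$.
\end{lemma}

\begin{lemma}\label{lem:six}
Let $f$ be a $\Z_3$-valued quadratic function on $X$.
\begin{itemize}
\item[\textup{(i)}] If $|X|\ge7$, then $f$ vanishes on some set of size $3$ or $6$.
\item[\textup{(ii)}] If $|X|\ge10$, then $f$ vanishes on some set of size $6$.
\end{itemize}
\end{lemma}

\subsection{Lower bounds in the exceptional cases}\label{subsec:lower}

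For $s=2$, label a Hamilton cycle of $K_{3k+2}$ with $1$ and all other edges with $0$.
Exactly two or four edges of the cycle leave any two-set, so no two-set has cut sum zero.
Hence $R(K_{2,3k},\Z_3)\ge3k+3$.

For $k=1$ and $s\in\{3,4,5,7\}$, we need a labeling $w$ on $n\in\{6,7,8,10\}$ vertices in which no three-set has cut sum zero.
By~\eqref{eq:star-triangle}, this means that $w^*$ has no zero-sum triangle.
We use the standard extremal example for Lemma~\ref{lem:triangle}.
Take two disjoint copies of $K_5$, label a five-cycle in each with $1$ and the complementary five-cycle with $-1$, and label the edges between the copies with $0$.
Every triangle carries exactly two different labels, so none is zero-sum.
Let $\lambda$ be the restriction of this labeling to one copy together with $n-5$ vertices of the other.
It suffices to solve $w^*=\lambda$.

If $n\in\{6,10\}$, all weighted degrees of $\lambda$ are zero, and $w=\lambda$ is a solution.
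If $n\in\{7,8\}$, the linear map $w\mapsto w^*$ is injective, and hence surjective.
Indeed, let $w^*=0$.
Since $3\nmid n$, equation~\eqref{eq:star-degree} shows that $d$ is a constant $c$, and then reads $0=-2nc$.
So $c=0$ and $w=w^*=0$.
Thus $R(K_{s,3},\Z_3)\ge s+4$ in all four cases.

\subsection{Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:two} and~\ref{lem:six}}

Lemmas~\ref{lem:lift} and~\ref{lem:two} give $R(K_{s,3k},\Z_3)\le s+3k+1$ for every $s\ge2$.
Together with Subsection~\ref{subsec:lower}, this settles the exceptional cases.
In the other cases we must find a zero-sum $K_{s,3k}$ in an arbitrary labeling of $K_{s+3k}$.
Note that $S(3)=M(3)-3\le8$ by Lemma~\ref{lem:triangle}.

Let $s\ge4$ and $k\ge2$.
Since $s+3k\ge8+3(k-2)$, Lemma~\ref{lem:insert} gives a set $U$ of size $3(k-2)$ with $\partial(U)=0$.
There are $s+6\ge10$ vertices outside $U$.
Lemma~\ref{lem:six}(ii), applied to $\partial_U$, gives a six-set $B$ among them with $\partial(U\cup B)=0$, as required.

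The remaining pairs are those with $k=1$ and $s=6$ or $s\ge8$, and those with $s=3$ and $k\ge2$.
In each of them the graph is $K_{t,3}$ with $t=6$ or $t\ge8$.
Theorem~\ref{thm:general} covers $t\ge8$.
For $t=6$, Lemma~\ref{lem:six}(i) gives a set of size $3$ or $6$ in $K_9$ with cut sum zero, and either size yields a zero-sum $K_{6,3}$. \qed

\section{The proofs of Lemmas~\ref{lem:two} and~\ref{lem:six}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:two}}

Let $n=|V|=3k+3$.
For distinct $x,y,z\in V$, the copy of $K_{2,3k}$ with sides $\{x,y\}$ and $V\setminus\{x,y,z\}$ has label sum
\begin{equation}\label{eq:p}
\begin{aligned}
p(x,y;z)&=d(x)+d(y)-2w(xy)-w(xz)-w(yz)\\
&=d(x)+d(y)+d(z)+w^*(xy)-w^*(xz)-w^*(yz).
\end{aligned}
\end{equation}
Suppose that $p$ never vanishes.
Call the sets $V_i=\{x:d(x)=i\}$, $i\in\Z_3$, the \emph{classes}.
Since $3\mid n$, equation~\eqref{eq:star-degree} says that
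\begin{equation}\label{eq:regular}
\sum_{y\ne x}w^*(xy)=-\Delta\qquad\text{for every }x\in V.
\end{equation}

\medskip
\noindent\textbf{Step 1. Every edge between different classes has reduced label $\Delta$.}
Fix distinct vertices $x,y$, and put $\delta_z=w^*(xz)-w^*(yz)$ for $z\ne x,y$.
By~\eqref{eq:p}, the nonzero elements $p(x,z;y)$ and $p(y,z;x)$ are
\[
\bigl(d(x)+d(y)+d(z)-w^*(xy)\bigr)\pm\delta_z .
\]
If $\delta_z\ne0$, then these two elements and the bracket exhaust $\Z_3$, so the bracket is zero.
This determines $d(z)$.
Hence all $z$ with $\delta_z\ne0$ lie in one class.
As $\sum_z\delta_z=0$ by~\eqref{eq:regular}, it follows that
\begin{equation}\label{eq:class-sum}
\sum_{z\in C\setminus\{x,y\}}\bigl(w^*(xz)-w^*(yz)\bigr)=0
\qquad\text{for every class $C$ and all }x\ne y.
\end{equation}

Now fix a class $C\ne\emptyset,V$, and put $m(x)=\sum_{z\in C\setminus\{x\}}w^*(xz)$ for $x\in V$.
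By~\eqref{eq:class-sum}, $m$ takes one value $\alpha$ on $C$ and one value $\beta$ outside $C$.
For $x\in C$ and $y\notin C$, equation~\eqref{eq:class-sum} reads $\alpha-(\beta-w^*(xy))=0$.
So every edge leaving $C$ has the same reduced label $\gamma=\beta-\alpha$.
In particular $\beta=|C|\gamma$, and~\eqref{eq:regular} at a vertex of $C$ gives
\[
-\Delta=\alpha+(n-|C|)\gamma=\alpha-\beta=-\gamma .
\]

\medskip
\noindent\textbf{Step 2. Each class consists of at most two monochromatic blocks.}
Three vertices of a class $C$ have degree sum zero.
So, by~\eqref{eq:p}, none of the reduced labels of their triangle is the sum of the other two.
This excludes $(0,0,0)$, $(0,a,a)$, $(0,a,-a)$ and $(a,a,-a)$, leaving only $(a,a,a)$ and $(a,0,0)$ with $a\ne0$.
Therefore the edges in $C$ with nonzero reduced label split $C$ into at most two disjoint cliques, which we call \emph{blocks}.
All edges inside a block $P$ have the same reduced label $a_P\ne0$; if $|P|=1$, set $a_P=1$.
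By Step~1, equation~\eqref{eq:regular} at a vertex of $P$ is $a_P(|P|-1)+(n-|C|)\Delta=-\Delta$, that is,
\begin{equation}\label{eq:block}
a_P(|P|-1)=(|C|-1)\Delta .
\end{equation}

\medskip
\noindent\textbf{Step 3. Some triangle has degree sum $\Delta$ and all three reduced labels $\Delta$.}
From $|V_0|+|V_1|+|V_2|=0$ and $|V_1|+2|V_2|=\Delta$ in $\Z_3$, we get
\[
|V_0|-|V_1|=|V_1|-|V_2|=\Delta .
\]

If $\Delta=0$, then~\eqref{eq:block} shows that every block has size $1$ modulo $3$.
So no nonempty class has size divisible by $3$.
The three class sizes are congruent, and hence all classes are nonempty.
Take one vertex from each; their degree sum is $0+1+2=\Delta$.

If $\Delta\ne0$, the three class sizes are distinct modulo $3$.
Say $|V_i|\equiv2$ and $|V_j|\equiv1$, so that $\Delta=\sum_xd(x)=2i+j$.
Some block $P$ of $V_i$ has size not divisible by $3$.
By~\eqref{eq:block}, $a_P(|P|-1)=\Delta\ne0$, which forces $|P|\equiv2$ and $a_P=\Delta$.
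Take two vertices from $P$ and one from $V_j$.

In both cases Step~1 shows that the chosen triangle is as claimed.
For this triangle,~\eqref{eq:p} gives $p=\Delta+\Delta-\Delta-\Delta=0$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:six}}

We start with the signed count of~\cite[Lemma~5.2]{CH}.
For $Y\subseteq X$ with $|Y|\ge7$,
\begin{equation}\label{eq:signed}
\sum_{B\subseteq Y}(-1)^{|B|}\bigl(1-|B|^2\bigr)\bigl(1-f(B)^2\bigr)=0\quad\text{in }\Z_3 .
\end{equation}
Indeed, $(1-|B|^2)(1-f(B)^2)$ is a polynomial of degree at most $6$ in the indicator variables of $B$.
Each of its monomials misses a variable, and so has alternating sum zero.

Let $z_r(Y)$ be the number of $r$-subsets of $Y$ on which $f$ vanishes.
A set $B$ contributes $(-1)^{|B|}$ to~\eqref{eq:signed} if $3$ divides $|B|$ and $f(B)=0$, and contributes $0$ otherwise.
Since $f(\emptyset)=0$, we obtain
\begin{equation}\label{eq:count}
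1-z_3(Y)+z_6(Y)\equiv0\pmod3\qquad\text{if }|Y|\in\{7,8\}.
\end{equation}
This proves~(i).

For~(ii) we may assume that $|X|=10$.
Suppose that $f$ vanishes on no six-set.
Call a three-set $T$ \emph{good} if $f(T)=0$, and let $t(P)=z_3(X\setminus P)$ be the number of good sets disjoint from $P$.
By~\eqref{eq:count}, $t(P)\equiv1\pmod 3$ whenever $|P|\in\{2,3\}$.
Every good set is disjoint from $\binom73=35$ three-sets, so
\[
35\,t(\emptyset)=\sum_{|P|=3}t(P)\equiv\binom{10}{3}\equiv0\pmod3 ,
\]
and $t(\emptyset)\equiv0\pmod3$.
By the pigeonhole principle, there are three elements $x,y,z\in X$ with $t(\{x\})\equiv t(\{y\})\equiv t(\{z\})\pmod3$.
By inclusion--exclusion, the number of good sets containing all three is
\[
\sum_{P\subseteq\{x,y,z\}}(-1)^{|P|}t(P)\equiv0-3\,t(\{x\})+3-1\equiv2\pmod3 .
\]
But that number is $0$ or $1$.
This contradiction proves~(ii). \qed

\end{document}
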